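\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakv}{\mathfrak{v}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Failure of the Hilbert basis theorem\\ for vertex operator algebras}
\end{center}
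\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4ex

\begin{small}
\noindent
\textbf{Abstract}:
For every central charge, a vertex operator algebra of CFT type freely
generated by two vectors is shown to have an infinite ascending chain of
prime ideals. It has continuum many quotients which are not finitely
presented. These quotients have the same Zhu's algebra and the same
irreducible modules, but their characters are distinct and need not obey
Cardy's formula up to a polynomial factor.
\end{small}

\section{Introduction}

A vertex operator algebra $V$ is strongly finitely generated if it is
spanned by normally ordered monomials in finitely many vectors and their
derivatives. This condition plays the role which finite generation plays for
commutative algebras. It is then natural to ask for Hilbert's basis theorem:
\emph{does a strongly finitely generated vertex operator algebra satisfy the
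ascending chain condition on ideals, and is it finitely presented?} In this
paper both questions are answered in the negative.

Several results point in the positive direction. For such a $V$ of CFT type,
Zhu's algebra $A(V)$ of \cite{Z} is noetherian \cite{Liu}. D'Andrea \cite{D}
obtained a chain condition for the right ideals of simple finitely generated
vertex operator algebras. Finiteness can also be lifted from $A(V)$ back to
$V$: Dong, Gao, Ren and Zhu \cite{DGRZ} recently proved that a simple,
strongly finitely generated $V$ of CFT type is $C_2$-cofinite as soon as
$A(V)$ is finite dimensional.

On the other side, a ring of differential polynomials is a commutative vertex
algebra, and it has long been known that it is not noetherian, although its
radical differential ideals satisfy the ascending chain condition
\cite{Ri}. Such a ring has no conformal vector. The ideal defining the
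singular support of the Ising model is not finitely generated \cite{AEH}, but
this is a statement about the associated graded algebra. The Ising model
itself is defined by one singular vector. We do not know of an earlier
treatment of the question for vertex operator algebras, where every ideal must
be stable under the Virasoro algebra.

Our examples are quotients of the vacuum module $\calv$ for the Lie algebra
$W(2,2)$ (cf.~\cite{ZD}) with central charges $(c,0)$. To each nondecreasing
function $m$ from $\{2,3,\dots\}$ to $\{1,2,\dots,\infty\}$ we attach an ideal
$J(m)$, and we put $V(m)=\calv/J(m)$. The main result is that $V(m)$ is
finitely presented exactly when $m$ is a finite constant, and that the
constants give an infinite ascending chain of prime ideals. So even the
weaker chain condition valid for differential polynomials has no analogue
here. Zhu's algebra sees nothing of this, since it is $\C[x,y]/(y^2)$ for
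every $m$. The character, on the contrary, determines $m$. For suitable $m$
it has no asymptotics of the form $At^{b}e^{g/t}$, the form introduced by Kac
and Wakimoto \cite{KW} and studied for general vertex operator algebras in
\cite{AEM}.

The proofs are elementary. Following Feigin and Stoyanovsky \cite{FS}, we
describe the dual of a commutative subalgebra of $\calv$ by symmetric
polynomials. Divisibility by a fixed power of the discriminant is the
condition which describes the principal subspace of a rank one lattice vertex
algebra (cf.~\cite{FS}, \cite{MP}). The point is that this condition is
preserved by all polynomial vector fields, and that the power may increase
with the number of variables. We stress that the algebras $V(m)$ are not
simple. Whether a \emph{simple} strongly finitely generated vertex operator
algebra is finitely presented is not decided here.

Section 2 fixes the terminology and introduces $\calv$. The ideals $J(m)$ are
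constructed in Section 3, and Zhu's algebra of $V(m)$ is computed in Section
4. In Section 5 we decide which $J(m)$ are finitely generated and show that
these are prime. Section 6 contains the estimate for the characters and the
main theorem.

We work over $\C$. The nonnegative and the positive integers are denoted by
$\N$ and $\Z_+$. Duals of graded spaces are graded duals.

\section{Preliminaries}

We first say what is meant by a finite presentation, and then recall the
construction of $\calv$. For the basic theory we refer to \cite{LL}.

\subsection{Ideals and presentations}

Let $V=\bigoplus_{n\in\N}V_n$ be a vertex operator algebra of CFT type, that
is, $V_0=\C\unit$. Write $Y(a,z)=\sum_n a_nz^{-n-1}$. A set $X$ of
homogeneous vectors \textit{strongly generates} $V$ if $V$ is spanned by the
vectors $a^1_{-n_1}\cdots a^k_{-n_k}\unit$ with $a^i\in X$ and $n_i\in\Z_+$.
It \textit{freely generates} $V$ if the ordered monomials of this form are a
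basis.

Since $L(-1)$ is a mode of the conformal vector, the ideals of $V$ are just
the $V$-submodules of $V$. For ideals $I$ and $I'$, let $I\cdot I'$ be the
span of all $a_nb$ with $a\in I$, $b\in I'$ and $n\in\Z$. A proper ideal $J$
is \textit{prime} if $I\cdot I'\subset J$ implies $I\subset J$ or
$I'\subset J$.

For a finite set $X$ and $N\in\N$, let $F(X,N)$ be the free vertex algebra on
$X$ subject to $x_nx'=0$ for $x,x'\in X$ and $n\geq N$ (see \cite{Ro}). A
vertex algebra is \textit{finitely presented} if it is the quotient of some
$F(X,N)$ by a finitely generated ideal. As in other algebraic theories, this
can be tested on any finite set of generators.

\begin{lemma}\label{lem:fp}
Let $U$ be a finitely generated vertex operator algebra and $J$ an ideal of
$U$. If $U/J$ is finitely presented, then $J$ is finitely generated.
\end{lemma}
\begin{proof}
Let $\pi:F(X,N)\to U/J$ be a surjection whose kernel is generated by
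$r_1,\dots,r_s$. For $x\in X$ choose $u^x\in U$ lifting $\pi(x)$. The vectors
$u^x_nu^{x'}$ with $n\geq N$ lie in $J$, and only finitely many of them are
nonzero. Let $J_1$ be the ideal which they generate. Then $x\mapsto u^x+J_1$
defines a homomorphism $\varphi:F(X,N)\to U/J_1$ lifting $\pi$.

Let $g_1,\dots,g_t$ generate $U$, and choose $f_j\in F(X,N)$ with
$\pi(f_j)=g_j+J$. The elements $\varphi(r_i)$ and $\varphi(f_j)-(g_j+J_1)$
belong to $J/J_1$. Hence they all vanish modulo some finitely generated ideal
$J_2$ with $J_1\subset J_2\subset J$. Now $\varphi$ induces a surjection
$U/J\to U/J_2$ whose composition with the projection $U/J_2\to U/J$ is the
identity. The projection is therefore injective, and $J=J_2$.
\end{proof}

\subsection{The vertex operator algebra $\calv$}

Let $\frakg$ be the Lie algebra with basis $L(n),W(n)$ $(n\in\Z)$ and a central
element $C$, and with brackets
\begin{align*}
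[L(r),L(n)]&=(r-n)L(r+n)+\frac{r^3-r}{12}\delta_{r+n,0}\,C,\\
[L(r),W(n)]&=(r-n)W(r+n),\qquad [W(r),W(n)]=0.
\end{align*}
Fix $c\in\C$. Let $\calv$ be the $\frakg$-module induced from the
one-dimensional module $\C\unit$ on which $C$ acts as $c$ and $L(n),W(n)$ act
as zero for $n\geq-1$. Put $\omega=L(-2)\unit$ and $w=W(-2)\unit$. The
standard construction (\cite[Chapters 5 and 6]{LL}, cf.~\cite{ZD}) makes
$\calv$ a vertex operator algebra of central charge $c$ with
\[
Y(\omega,z)=\sum_{n\in\Z}L(n)z^{-n-2},\qquad
Y(w,z)=\sum_{n\in\Z}W(n)z^{-n-2}.
\]
It is freely generated by $\omega$ and $w$, so $\calv_0=\C\unit$ and
$\calv_1=0$. Its weak modules are the restricted $\frakg$-modules of central
charge $c$, and its ideals are the $\frakg$-submodules of $\calv$.

The algebra $\calv$ is finitely presented. Indeed, impose on
$F(\{\omega,w\},4)$ the finitely many relations which give the products $a_nb$
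for $a,b\in\{\omega,w\}$ and $0\leq n\leq3$. The quotient maps onto $\calv$.
By the commutator formula it is also a $\frakg$-module generated by a vector
satisfying the conditions on $\unit$ above. So it is $\calv$.

We use the subalgebras
\[
\frakn=\bigoplus_{n\leq-2}\C L(n),\qquad
\frakv=\bigoplus_{n\geq-1}\C L(n),\qquad
\frakp=\frakv\oplus\bigoplus_{n\in\Z}\C W(n)\oplus\C C.
\]
The subspace $S=U(\frakp)\unit$ is identified with the polynomial ring
$\C[W(-2),W(-3),\dots]$. On $S$ the operator $W(n)$ is a multiplication for
$n\leq-2$ and is zero for $n\geq-1$, while $\frakv$ acts by derivations. Let
$S^d$ be the space of polynomials of degree $d$. By transitivity of induction,
\[
\calv=U(\frakg)\otimes_{U(\frakp)}S\cong U(\frakn)\otimes S.
\]
The Poincar\'e--Birkhoff--Witt theorem now gives:

\begin{lemma}\label{lem:ind}
If $K$ is a $\frakp$-submodule of $S$, then $U(\frakn)K\cong U(\frakn)\otimes K$
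is an ideal of $\calv$. It meets $S$ in $K$, and the quotient is
$U(\frakn)\otimes(S/K)$ as a graded vector space.
\end{lemma}

\section{A family of ideals}

By Lemma \ref{lem:ind} it is enough to construct $\frakp$-submodules of $S$.
We do this by describing their annihilators in the dual of $S$.

\subsection{Symmetric polynomials}

Let $\Lambda_d$ be the ring of symmetric polynomials in $z_1,\dots,z_d$, with
$\Lambda_0=\C$. Set
\[
e(z)=\sum_{j\geq0}W(-j-2)z^j\in S[[z]].
\]
The map $\phi\mapsto\phi(e(z_1)\cdots e(z_d))$ identifies the dual of $S^d$
with $\Lambda_d$. We denote the pairing by $\langle f,s\rangle$. Polynomials
of degree $i$ are dual to vectors of weight $2d+i$.

For $f\in\Lambda_d$ with $d\geq1$, write $f=\sum_jf_{[j]}z_d^{\,j}$, where
$f_{[j]}\in\Lambda_{d-1}$. For $n\geq-1$ put
\[
D_n=\sum_{i=1}^d\Bigl(z_i^{n+1}\frac{\partial}{\partial z_i}+2(n+1)z_i^n\Bigr).
\]

\begin{lemma}\label{lem:dual}
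Let $f\in\Lambda_d$, $j\geq0$ and $n\geq-1$. Then
\begin{align}
\langle f,W(-j-2)s\rangle&=\langle f_{[j]},s\rangle\qquad(s\in S^{d-1}),
\label{eq:W}\\
\langle f,L(n)s\rangle&=\langle D_nf,s\rangle\qquad(s\in S^d).\label{eq:L}
\end{align}
\end{lemma}
\begin{proof}
The first formula is immediate from the definition of the pairing. In $S$ we
have $L(n)W(-j-2)=(n+j+2)W(n-j-2)$, which is zero if $j<n$. Thus
\[
L(n)e(z)=\Bigl(z^{n+1}\frac{d}{dz}+2(n+1)z^n\Bigr)e(z).
\]
The second formula follows because $L(n)$ is a derivation of $S$.
\end{proof}

\subsection{The ideals $J(m)$}

Let $\calm$ be the set of nondecreasing functions
$m:\{2,3,\dots\}\to\Z_+\cup\{\infty\}$. It has the cardinality of the
continuum. A constant function is denoted by its value. Put
$\Delta_d=\prod_{1\leq i<j\leq d}(z_i-z_j)$. For $m\in\calm$ define
\[
P_0(m)=\Lambda_0,\qquad P_1(m)=\Lambda_1,\qquad
P_d(m)=\Delta_d^{2m(d)}\Lambda_d\quad(d\geq2),
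\]
where $P_d(m)=0$ if $m(d)=\infty$. Let $K^d(m)\subset S^d$ be the annihilator
of $P_d(m)$, and set $K(m)=\bigoplus_{d}K^d(m)$. Note that $K^0(m)=K^1(m)=0$.

\begin{proposition}\label{prop:K}
$K(m)$ is a $\frakp$-submodule of $S$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:dual} we must show that $f\in P_d(m)$ implies
$f_{[j]}\in P_{d-1}(m)$ and $D_nf\in P_d(m)$. We may assume that $d\geq2$ and
that $k=m(d)$ is finite.

As $\Delta_{d-1}^{2k}$ divides $f$ and does not involve $z_d$, it divides each
$f_{[j]}$, and the quotient is symmetric. This proves the first assertion,
since $m(d-1)\leq k$ when $d\geq3$. For $g\in\Lambda_d$ we have
\[
D_n(\Delta_d^{2k}g)=\Delta_d^{2k}\Bigl(D_ng+2k\,g\sum_{i<j}
\frac{z_i^{n+1}-z_j^{n+1}}{z_i-z_j}\Bigr).
\]
The expression in parentheses is a symmetric polynomial, because $n\geq-1$.
\end{proof}

We can now define
\[
J(m)=U(\frakn)K(m),\qquad V(m)=\calv/J(m).
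\]
The quotient $V(m)$ is a vertex operator algebra of CFT type with central
charge $c$ and $V(m)_1=0$. It is strongly generated by the images of $\omega$
and $w$. We have $J(m)\subset J(m')$ if and only if $m(d)\leq m'(d)$ for all
$d$. In particular
\begin{equation}\label{eq:chain}
J(1)\subsetneq J(2)\subsetneq J(3)\subsetneq\cdots.
\end{equation}

Write $H_m(q)=\sum_n\dim V(m)_n\,q^n$ and $(q)_d=\prod_{i=1}^d(1-q^i)$.

\begin{proposition}\label{prop:char}
With the convention $q^\infty=0$,
\begin{equation}\label{eq:char}
H_m(q)=\prod_{n\geq2}\frac1{1-q^n}\,
\Bigl(1+\frac{q^2}{1-q}+\sum_{d\geq2}\frac{q^{2d+m(d)d(d-1)}}{(q)_d}\Bigr).
\end{equation}
If $m\neq m'$, then $H_m\neq H_{m'}$, and so $V(m)\not\cong V(m')$.
\end{proposition}
\begin{proof}
The dual of $S^d/K^d(m)$ is $P_d(m)$. The Hilbert series of $\Lambda_d$ is
$1/(q)_d$, and $\Delta_d^2$ has degree $d(d-1)$. Hence (\ref{eq:char}) follows
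from Lemma \ref{lem:ind}.

Let $d$ be the least integer with $m(d)\neq m'(d)$, say $m(d)<m'(d)$. Both
functions are at least $m(d)$ at all larger arguments. So the lowest term of
$H_m-H_{m'}$ is $q^{2d+m(d)d(d-1)}$.
\end{proof}

\section{Zhu's algebra}

In this section we show that Zhu's algebra, the $C_2$-algebra and the
irreducible modules of $V(m)$ are independent of $m$.

\subsection{General facts}

For homogeneous $a\in V$ and $b\in V$ let
\[
a*b=\Res_z\frac{(1+z)^{\wt a}}{z}Y(a,z)b,\qquad
a\circ b=\Res_z\frac{(1+z)^{\wt a}}{z^2}Y(a,z)b.
\]
Let $O(V)$ be the span of all $a\circ b$, and let $A(V)=V/O(V)$, with product
induced by $*$. Write $[a]=a+O(V)$. We need the following facts
(\cite{Z}, \cite{FZ}, \cite{DLM}; see also \cite{DGRZ}).

\begin{itemize}
\item[(Z1)] $[\omega]$ is central in $A(V)$. Taking top levels gives a
bijection from the isomorphism classes of irreducible admissible $V$-modules
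to those of simple $A(V)$-modules.
\item[(Z2)] If $J$ is an ideal of $V$, then $A(V/J)$ is the quotient of $A(V)$
by the image of $J$.
\item[(Z3)] The commutative algebra $R(V)=V/\mathrm{span}\{a_{-2}b\}$, with
product induced by $a_{-1}b$, maps onto the graded algebra $\gr A(V)$ of the
filtration by weight. The images of strong generators generate both $R(V)$ and
$A(V)$.
\end{itemize}

\subsection{The algebra $A(V(m))$}

\begin{lemma}\label{lem:AV}
$A(\calv)$ is the polynomial ring in $x=[\omega]$ and $y=[w]$.
\end{lemma}
\begin{proof}
By (Z1) and (Z3), $A(\calv)$ is commutative and is generated by $x$ and $y$.
For any $h,\lambda\in\C$ there is a Verma module for $\frakg$ of central charge
$c$ on whose top level $L(0)=h$ and $W(0)=\lambda$. It is an admissible
$\calv$-module. A polynomial relation between $x$ and $y$ therefore vanishes at
every point $(h,\lambda)$.
\end{proof}

\begin{proposition}\label{prop:zhu}
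For every $m\in\calm$,
\[
A(V(m))\cong\C[x,y]/(y^2)\cong R(V(m)).
\]
The irreducible admissible $V(m)$-modules are the irreducible highest weight
modules $L(c,h)$ $(h\in\C)$ for the Virasoro algebra, with all $W(n)$ acting
as zero.
\end{proposition}
\begin{proof}
Grade $\frakg$ by giving $W(n)$ degree $1$ and $L(n),C$ degree $0$. This
induces a grading $\calv=\bigoplus_dU(\frakn)S^d$ for which all products $a_nb$
are additive in the degree. So $A(\calv)$ is graded, with $\deg x=0$ and
$\deg y=1$. Since $J(m)$ lies in degrees at least $2$, its image in $A(\calv)$
is contained in $(y^2)$.

On the other hand $w*w=w_{-1}w=W(-2)^2\unit$. For $f\in P_2(m)$ we have
$\langle f,W(-2)^2\rangle=f(0,0)=0$. Thus $w*w\in J(m)$, and the image of
$J(m)$ equals $(y^2)$. The formula for $A(V(m))$ follows from (Z2).

Since $w_{-1}w\in J(m)$, the algebra $R(V(m))$ is a quotient of
$\C[x,y]/(y^2)$, with $x$ and $y$ of weight $2$. The monomials $x^iy^j$ with
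$j\leq1$ and $i+j\leq n$ are linearly independent in $A(V(m))$ and come from
vectors of weight at most $2n$. By (Z3) the quotient cannot be proper.

The simple $A(V(m))$-modules are given by $x=h$ and $y=0$. The $\calv$-module
$L(c,h)$, with $W(n)=0$, is annihilated by all vectors of positive degree, and
hence by $J(m)$. Its top level is the required simple module. Now apply (Z1).
\end{proof}

\section{Finitely generated ideals and prime ideals}

We determine which of the ideals $J(m)$ are finitely generated, and then show
that these ideals are prime.

\subsection{Finite generation}

In this subsection we write $K^d$ for $K^d(m)$. For $d\geq2$ set
\[
Q^d=K^d/S^1K^{d-1}.
\]
This space consists of the relations of degree $d$ which do not follow from
those of lower degree.

\begin{lemma}\label{lem:bounded}
If $J(m)$ is finitely generated, then for each $d$ the dimensions of the weight
spaces of $Q^d$ are bounded.
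\end{lemma}
\begin{proof}
A finite set of generators of $J(m)$ is contained in $U(\frakn)X$ for some
finite set $X\subset K(m)$ of vectors homogeneous in both weight and degree.
Let $K'=U(\frakp)X$. By Lemma \ref{lem:ind}, $U(\frakn)K'$ is an ideal. It
contains the generators, so it equals $J(m)$. Intersecting with $S$ gives
$K'=K(m)$.

By the Poincar\'e--Birkhoff--Witt theorem, $K'=S\cdot U(\frakv)X$. As $\frakv$
preserves the degree, $Q^d$ is spanned by the image of
$U(\frakv)(X\cap S^d)$. This space is $\C[L(-1)]E$, where $E$ is the span of
the vectors obtained from $X\cap S^d$ by the operators $L(n)$ with $n\geq0$.
These operators do not raise the weight, so $E$ is finite dimensional. Every
weight space of $Q^d$ thus has dimension at most $\dim E$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $d\geq3$, and suppose that $k=m(d-1)$ is finite. Then the dual of $Q^d$ is
$\Delta_d^{2k}\Lambda_d/P_d(m)$.
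\end{lemma}
\begin{proof}
By (\ref{eq:W}), a polynomial $f\in\Lambda_d$ annihilates $S^1K^{d-1}$ exactly
when every $f_{[j]}$ is divisible by $\Delta_{d-1}^{2k}$. This means that
$\Delta_{d-1}^{2k}$ divides $f$. Since $d\geq3$, the factor $(z_1-z_2)^{2k}$
then divides $f$. By symmetry so does $\Delta_d^{2k}$. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:fg}
The ideal $J(m)$ is finitely generated if and only if $m$ is a finite
constant. For $k\in\Z_+$, the ideal $J(k)$ is generated by $k$ vectors.
\end{proposition}
\begin{proof}
Let $m=k$ be a finite constant. By Lemma \ref{lem:Q}, $Q^d=0$ for $d\geq3$. So
$K^2$ generates $J(k)$. The dual of $K^2$ is
$\Lambda_2/(z_1-z_2)^{2k}\Lambda_2$, which has the basis
\[
(z_1+z_2)^i(z_1-z_2)^{2j}\qquad(i\geq0,\ 0\leq j<k).
\]
The kernel of $D_{-1}=\partial/\partial z_1+\partial/\partial z_2$ on this space
is spanned by the $k$ basis vectors with $i=0$. By (\ref{eq:L}),
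$K^2/L(-1)K^2$ has dimension $k$. Induction on the weight shows that $k$
vectors generate $K^2$ over $\C[L(-1)]$.

Now suppose that $m$ is not a finite constant. If $m(2)=\infty$, then
$Q^2=S^2$, whose dual is $\Lambda_2$. The dimensions of its weight spaces are
unbounded. Otherwise there is $d\geq3$ such that $k=m(d-1)<m(d)$. By Lemma
\ref{lem:Q} the dual of $Q^d$ maps onto
$\Delta_d^{2k}\Lambda_d/\Delta_d^{2k+2}\Lambda_d$. The Hilbert series of this
space is
\[
q^{kd(d-1)}\,\frac{1-q^{d(d-1)}}{(q)_d}.
\]
It has a pole of order $d-1\geq2$ at $q=1$, so its coefficients are unbounded.
In both cases Lemma \ref{lem:bounded} shows that $J(m)$ is not finitely
generated.
\end{proof}

Since $\calv$ is finitely presented, Lemma \ref{lem:fp} and Proposition
\ref{prop:fg} give:

\begin{corollary}\label{cor:fp}
$V(m)$ is finitely presented if and only if $m$ is a finite constant.
\end{corollary}

\subsection{Prime ideals}

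Fix $k\in\Z_+$. We first pass from $V(k)$ to a commutative algebra. Let $F_p$
be the subspace of $V(k)=U(\frakn)\otimes(S/K(k))$ spanned by the monomials with
at most $p$ factors from $\frakn$. The associated graded space is the
commutative algebra
\[
G=\C[L(-2),L(-3),\dots]\otimes(S/K(k)).
\]
It is bigraded, $G=\bigoplus G^{p,d}$, by the number $p$ of factors $L$ and the
number $d$ of factors $W$. Put $\ell(z)=\sum_{j\geq0}L(-j-2)z^j\in G[[z]]$. The
operator $L(-1)$ induces a derivation $T$ of $G$, and
\[
e^{tT}\ell(z)=\ell(z+t),\qquad e^{tT}e(z)=e(z+t).
\]

\begin{lemma}\label{lem:symbol}
Let $a\in F_p$ and $b\in F_{p'}$ have images $\bar a$ and $\bar b$ in
$F_p/F_{p-1}$ and $F_{p'}/F_{p'-1}$. Then the coefficients of $Y(a,t)b$ lie in
$F_{p+p'}$, and $Y(a,t)b$ is congruent to $(e^{tT}\bar a)\bar b$ modulo
$F_{p+p'-1}$.
\end{lemma}
\begin{proof}
The relations of $\frakg$ show that, for $n\geq-1$,
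\[
L(n)F_p\subset F_p,\qquad W(n)F_p\subset F_{p-1}.
\]
For $n\leq-2$, the operators $L(n):F_p\to F_{p+1}$ and $W(n):F_p\to F_p$ induce
the corresponding multiplications on $G$. Thus $Y(\omega,t)$, regarded as
raising the filtration by one, induces multiplication by $\ell(t)$. Similarly
$Y(w,t)$ preserves the filtration and induces multiplication by $e(t)$. The
vertex operator of a monomial is the normally ordered product of divided
derivatives of these two fields. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $a$ and $b$ are nonzero elements of $G$, then $(e^{tT}a)b\neq0$.
\end{lemma}
\begin{proof}
The derivation $T$ preserves the bigrading. Taking the components of
lexicographically largest bidegree, we may assume that $a\in G^{p,d}$ and
$b\in G^{p',d'}$.

Let $\Lambda_{p,d}$ be the ring of polynomials which are symmetric in
$x=(x_1,\dots,x_p)$ and in $z=(z_1,\dots,z_d)$ separately. Evaluation on
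$\ell(x_1)\cdots\ell(x_p)e(z_1)\cdots e(z_d)$ identifies the dual of $G^{p,d}$
with $P_{p,d}=\Delta_d(z)^{2k}\Lambda_{p,d}$, where $\Delta_0=\Delta_1=1$.
Divide the variables of $\Lambda_{p+p',d+d'}$ into groups $x,x',z,z'$ of sizes
$p,p',d,d'$. For $f\in P_{p+p',d+d'}$ we have
\[
\langle f,(e^{tT}a)b\rangle=\langle f(x+t,x';z+t,z'),\,a\otimes b\rangle.
\]
Here $t$ is added to each variable in the groups $x$ and $z$. Both sides are
polynomials in $t$, and we may set $t=1$. Consider the ring homomorphism
\[
\sigma:\Lambda_{p+p',d+d'}\longrightarrow B=\Lambda_{p,d}\otimes\Lambda_{p',d'},
\qquad \sigma(f)=f(x+1,x';z+1,z').
\]
It suffices to find $f\in P_{p+p',d+d'}$ with
$\langle\sigma(f),a\otimes b\rangle\neq0$.

Let $B_{\geq N}$ be the ideal spanned by the homogeneous polynomials of degree
at least $N$. Choose $N\geq1$ so large that $B_{\geq N}$ annihilates
$a\otimes b$. For $r\geq1$, the Chinese remainder theorem gives a polynomial
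$g$ in one variable $u$ with
\[
g(u)\equiv(u-1)^r\pmod{(u-1)^N},\qquad g(u)\equiv0\pmod{u^N}.
\]
Then
\[
\sigma\Bigl(\sum_ig(z_i)+\sum_jg(z'_j)\Bigr)\equiv\sum_iz_i^r\pmod{B_{\geq N}}.
\]
The power sums in each of the other three groups are obtained in the same way.
Since power sums generate $B$, the map $\sigma$ is surjective modulo
$B_{\geq N}$. Furthermore
\[
\sigma(\Delta_{d+d'}^{2k})=\Delta_d(z)^{2k}\,\Delta_{d'}(z')^{2k}
\prod_{i,j}(1+z_i-z'_j)^{2k}.
\]
The last product belongs to $B$ and has constant term $1$. So it is invertible
modulo $B_{\geq N}$. It follows that $\sigma(P_{p+p',d+d'})$ and
$P_{p,d}\otimes P_{p',d'}$ have the same image in $B/B_{\geq N}$. The second
space does not annihilate the nonzero vector $a\otimes b$, and hence neither
does the first.
\end{proof}

By Lemmas \ref{lem:symbol} and \ref{lem:nonzero}, $Y(a,t)b\neq0$ for all
nonzero $a,b\in V(k)$. So the product of two nonzero ideals of $V(k)$ is
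nonzero, and we obtain:

\begin{proposition}\label{prop:prime}
For each $k\in\Z_+$, the ideal $J(k)$ is prime.
\end{proposition}

\section{Characters and the main theorem}

It remains to study the growth of $V(m)$. We then collect the results.

\subsection{Growth of the characters}

\begin{proposition}\label{prop:growth}
Let $0<\gamma<1$, put $\alpha=\gamma^{-1}-1$, and let
$m(d)=\lceil d^{\alpha}\rceil$. Then, as $t\downarrow0$,
\[
\log H_m(e^{-t})=\frac{\pi^2}{6t}+t^{-\gamma+o(1)}.
\]
\end{proposition}
\begin{proof}
The transformation law of the Dedekind eta function gives
\[
\log\prod_{n\geq2}\frac{1}{1-e^{-nt}}=\frac{\pi^2}{6t}+O\Bigl(\log\frac1t\Bigr).
\]
Let $\Phi(t)$ be the second factor in (\ref{eq:char}) at $q=e^{-t}$, and let
$\Phi_d(t)$ be its term of index $d\geq0$. We have to prove that
$\log\Phi(t)=t^{-\gamma+o(1)}$. Assume that $0<t\leq1$.

For the upper bound put $\lambda=\log(2/t)$ and $D=(4\lambda/t)^\gamma$. Then
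$D>1$ and $tD^{1+\alpha}=4\lambda$. Since $1-e^{-it}\geq t/2$ for $i\geq1$, we
have $\Phi_d(t)\leq e^{d\lambda}$ for all $d$. If $d\geq D$, then $d\geq2$ and
$m(d)d(d-1)\geq d^{2+\alpha}/2$, so that
\[
\Phi_d(t)\leq\exp\Bigl(d\lambda-\frac{t\,d^{2+\alpha}}2\Bigr)\leq e^{-d\lambda}
\leq2^{-d}.
\]
Therefore $\Phi(t)\leq(D+1)e^{D\lambda}+1$, and
$\log\Phi(t)\leq t^{-\gamma+o(1)}$.

For the lower bound let $t$ be small and take $d=\lfloor t^{-\gamma}\rfloor$.
Then $td^{1+\alpha}\leq1$ and $m(d)\leq2d^\alpha$. Hence
\[
t\bigl(2d+m(d)d(d-1)\bigr)\leq4d.
\]
Also $1-e^{-it}\leq td\leq t^{1-\gamma}$ for $1\leq i\leq d$. Thus
\[
\log\Phi(t)\geq\log\Phi_d(t)\geq d\Bigl((1-\gamma)\log\frac1t-4\Bigr),
\]
which exceeds $t^{-\gamma}$ for all sufficiently small $t$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $c\in\C$. The vertex operator algebra $\calv$ of central charge $c$ is of
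CFT type and is freely generated by two vectors of weight $2$. It has the
following properties.

\noindent
{\rm (i)} The ideals $J(1)\subsetneq J(2)\subsetneq\cdots$ form an infinite
ascending chain of prime ideals.

\noindent
{\rm (ii)} The quotients $V(m)$, $m\in\calm$, are strongly generated by two
vectors and have pairwise distinct characters. The algebra $V(m)$ is finitely
presented if and only if $m$ is a finite constant. In particular, continuum
many pairwise nonisomorphic $V(m)$ are not finitely presented.

\noindent
{\rm (iii)} For every $m$, both Zhu's algebra and the $C_2$-algebra of $V(m)$
are $\C[x,y]/(y^2)$, and the irreducible admissible $V(m)$-modules are the
$L(c,h)$, $h\in\C$.

\noindent
{\rm (iv)} For every $0<\gamma<1$ there is an $m$ such that
\[
\log\sum_n\dim V(m)_n\,e^{-nt}=\frac{\pi^2}{6t}+t^{-\gamma+o(1)}
\qquad(t\downarrow0).
\]
This character is not asymptotic to $At^be^{g/t}$ for any constants $A,b,g$.
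\end{theorem}
\begin{proof}
Part (i) is (\ref{eq:chain}) together with Proposition \ref{prop:prime}. Part
(ii) follows from Proposition \ref{prop:char} and Corollary \ref{cor:fp}, and
part (iii) is Proposition \ref{prop:zhu}. The formula in (iv) is Proposition
\ref{prop:growth}. An asymptotic equality with $At^be^{g/t}$ would force
$g=\pi^2/6$, and then $t^{-\gamma+o(1)}=O(\log(1/t))$. This is impossible.
\end{proof}

\begin{remark}
The number of strong generators cannot be lowered. Suppose that $V\neq\C\unit$
is of CFT type and is strongly generated by one homogeneous vector $a$. Since
$\omega\neq0$, the weight of $a$ is $1$ or $2$. In the first case
$a_1a\neq0$, as otherwise $V$ would be commutative and $L(0)$ would vanish. So
$V$ is the simple Heisenberg vertex algebra of rank one. In the second case $a$
is a multiple of $\omega$. Then $V$ is a quotient of a universal Virasoro
vertex operator algebra, which has at most one nonzero proper ideal, generated
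by one singular vector (cf.~\cite{W}).
\end{remark}

\end{document}
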